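\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}^{reg}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Galois groups over Cherednik algebras are twisted quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_c$ be a simple spherical rational Cherednik algebra of a complex reflection group $W$. We study the finite groups $\Gamma$ such that $B_c=R^{\Gamma}$ for a domain $R$ which stays a domain modulo large primes. Such a group was expected to be a quotient of $W$. This fails already in type $G_2$. We show that $\Gamma$ is always a twist of a quotient of $W$, and that $|\Gamma|$ divides $|W|$. For irreducible $W$ we give a necessary and sufficient condition, in terms of finite groups alone, for $\Gamma$ to occur for some $c$.
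\end{abstract}
\maketitle

\section{Introduction and main results}

The inverse Galois problem for a simple $\C$-domain $B$ asks for the finite groups $\Gamma$ that act faithfully on some domain $R$, by $\C$-algebra automorphisms, with $R^\Gamma=B$. Smith \cite{S} showed that no nontrivial solvable group occurs for the first Weyl algebra, and Cannings and Holland \cite{CH} treated solvable groups for differential operators on curves. Tikaradze introduced reduction modulo $p$ into the problem, first for differential operators \cite{T1} and then for Cherednik algebras \cite{T2}, \cite{T3}. Theorem 1.1 of \cite{T2} asserts that $\Gamma$ is a quotient of the fundamental group of the smooth locus of the center modulo $p$. For the Cherednik algebras of a reflection group $W$, that paper predicts that $\Gamma$ is a quotient of $W$.

Both statements are false. The center of $R^\Gamma$ modulo $p$ need not be central in $R$, and this produces further Galois groups. In this paper we determine them, for domains $R$ whose reductions are domains. We begin by fixing notation.

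Let $W\subset GL(\h)$ be a complex reflection group, and put $V=\h\oplus\h^*$. For a reflecting hyperplane $Y=\ker\alpha_Y$, let $W_Y$ be its pointwise stabilizer, of order $n_Y$. Put $e_{Y,i}=n_Y^{-1}\sum_{w\in W_Y}\det(w)^{-i}w$. Let $\hreg$ be the complement of these hyperplanes. A parameter is a $W$-invariant collection $c=(c_{Y,i})$ of complex numbers, $0<i<n_Y$. The rational Cherednik algebra $H_c$ of Etingof and Ginzburg \cite{EG} is the subalgebra of $D(\hreg)\rtimes W$ generated by $\C[\h]$, $W$ and the Dunkl operators
$$y_\xi=\partial_\xi-\sum_Y\frac{\alpha_Y(\xi)}{\alpha_Y}\sum_i n_Yc_{Y,i}e_{Y,i},\qquad \xi\in\h.$$
Its spherical subalgebra is $B_c=eH_ce$, where $e$ is the averaging idempotent of $W$. In particular $B_0=D(\h)^W$.

Suppose that $B_c$ is simple and $B_c=R^\Gamma$ with $R$ a domain. A \emph{model} of $R$ over a finitely generated ring $S\subset\C$ is an $S$-flat subalgebra $R_S\subset R$ with $R_S\otimes_S\C=R$, which is a finite module over the standard $S$-form of $B_c$. Models exist, and any two agree after enlarging $S$. We say that $R$ has \emph{integral reductions} if, for some model, $R_S\otimes_S\overline{\F}_p$ is a domain for every homomorphism $S\to\overline{\F}_p$. This holds, for example, for filtered quantizations of finitely generated commutative domains and for quantum Weyl algebras. It is the hypothesis under which the general problem is discussed at the end of \cite{T2}. We do not know whether it is automatic; see Remark \ref{open}. We say that $\Gamma$ \emph{occurs} for $B_c$ if $B_c=R^\Gamma$ for a domain $R$ with integral reductions and a faithful action of $\Gamma$.

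The answer is stated in terms of a \emph{twisting datum} for $(W,\Gamma)$, which has two parts. The first is a normal subgroup $W'\subset W$, an abelian normal subgroup $N\subset\Gamma$, and an isomorphism $W/W'\cong\Gamma/N$. Let $\Pi\subset W\times\Gamma$ be the corresponding fiber product; it contains $W'\times N$. The second part consists of a central extension
$$1\to\C^*\to\tilde T\to T\to1$$
of a finite group $T$, an embedding $W'\subset\tilde T$ that identifies $W'$ with a normal subgroup of $T$, and an action of $\Pi$ on $\tilde T$ by automorphisms fixing $\C^*$ pointwise. We impose three conditions.
\begin{enumerate}
\item[(a)] Each $(w,\gamma)\in\Pi$ acts on $W'$ as conjugation by $w$. If $w\in W'$, then $(w,1)$ acts on all of $\tilde T$ as conjugation by $w$.
\item[(b)] The subgroup $N$ acts by $u\cdot x=\langle u,x\rangle x$ for a perfect pairing $N\times T/W'\to\C^*$.
\item[(c)] Every finite dimensional representation of $\tilde T$ in which each $\lambda\in\C^*$ acts by $\lambda$ has dimension divisible by $|N|$.
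\end{enumerate}
The datum is \emph{linear} if the inclusion $W'\subset Sp(V)$ extends to a homomorphism $\rho:T\to Sp(V)$ with $\rho((w,\gamma)\cdot x)=w\rho(x)w^{-1}$. For given $W$ and $\Gamma$, the existence of a linear datum is a finite question. The data with $N=1$ give the quotients of $W$.

Our main result is the following.

\begin{theorem}\label{main}
Let $W$ be a complex reflection group and $\Gamma$ a finite group.
\begin{enumerate}
\item If $\Gamma$ occurs for a simple algebra $B_c$, then $(W,\Gamma)$ has a twisting datum. If $\Gamma$ is abelian, there is one with $N=\Gamma$. If $W$ is irreducible, there is a linear one.
\item If $(W,\Gamma)$ has a linear twisting datum, then $\Gamma$ occurs for $B_0$.
\end{enumerate}
Thus, for irreducible $W$, the group $\Gamma$ occurs for some simple $B_c$ if and only if it occurs for $B_0$, if and only if $(W,\Gamma)$ has a linear twisting datum.
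\end{theorem}

The numerical part of the prediction in \cite{T2} survives, for all $W$ and all parameters. We write $\widehat G$ for the group of linear characters of a finite group $G$.

\begin{theorem}\label{order}
If $\Gamma$ occurs for a simple algebra $B_c$, then $|\Gamma|$ divides $|W|$ and $|\Gamma^{ab}|$ divides $|W^{ab}|$. More precisely, for any twisting datum, $\widehat N$ acts freely on $\widehat{W'}$ by affine transformations.
\end{theorem}

Next we give explicit answers in three cases.

\begin{theorem}\label{examples}
Consider the groups that occur for at least one simple algebra $B_c$ attached to $W$.
\begin{enumerate}
\item For $W=S_n$ acting on $\C^n$, they are the quotients of $S_n$.
\item For the Weyl group $W$ of type $G_2$, they are the quotients of $W$, the group $\Z/4$, and the dicyclic group of order $12$.
\item For $W=(\Z/\ell)^n$ acting diagonally on $\C^n$, with $\ell$ prime, the group $\Z/\ell^r$, $r\geq1$, is among them if and only if $n\geq\ell^{r-1}$.
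\end{enumerate}
\end{theorem}

The proofs use the following description of the center. It was conjectured in \cite[Remark 2.2]{T2}, and was known for symmetric groups \cite{BFG} and cyclic groups \cite{BC}.

\begin{theorem}\label{center}
Let $p\gg0$ and $\kk=\overline{\F}_p$. Suppose that the reductions of the representation $\h$ and of the parameter $c$ are defined over $\F_p$. Then $Z(B_{\bar c})\cong\kk[V]^W$.
\end{theorem}

The reduction modulo $p$ follows \cite{T1} and \cite{T2}. The algebra in the proof of Theorem \ref{examples}(2) comes from the mystic reflection groups of Kirkman, Kuzmanovich and Zhang \cite{KKZ} and of Bazlov and Berenstein \cite{BB}. Their relation to cocycle twists of Cherednik algebras is explained in \cite{BBJM}. Free affine actions on character groups appear in the work of Etingof and Gelaki on twists of group algebras \cite{EGe}. Condition (c) is modeled on the formula for the index of an equivariant Azumaya algebra, as in \cite{LP}. The main new step here is the extraction of a twisting datum from an arbitrary $R$, with no assumption on $R$ as a $B_c$-bimodule.

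\section{Proofs}

We recall some standard facts. Put $n=\dim\h$, and let $\delta\in\C[\h]^W$ be an equation of $\h\setminus\hreg$. The PBW theorem gives $\Gr B_c=\C[V]^W$, and the Dunkl operators give $B_c[\delta^{-1}]=D(\hreg)^W$. Both facts hold over a finitely generated ring in which $|W|$ is invertible, and survive base change.

Let $\kk=\overline{\F}_p$ and $q=p^n$. Differential operators over $\kk$ are crystalline, and $D(\h_\kk)$ is an Azumaya algebra of degree $q$ over
$$O=\kk[x_1^p,\dots,x_n^p,\partial_1^p,\dots,\partial_n^p],$$
see \cite{BMR}. We only use reductions in which $W$ acts by matrices over $\F_p$. Then $\spec O=V_\kk$ as a $W$-variety. Write $F$ for the fraction field of $O$.

\begin{proof}[Proof of Theorem \ref{center}]
For a $W$-invariant polynomial $f$ on $\h^*$, define $L_f(c)\in D(\hreg)^W$ by $f(y)e=L_f(c)e$. For $x\in\h^*$, the commutator $[f(y),x]$ is a polynomial in the $y_\xi$. So $\ad(f(y))^2$ kills the generators of $H_c$, and $f(y)^p$ is central modulo $p$. It follows that $L_f(c)^p$ is central in $D(\hreg_\kk)^W$, for every $c$.

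We use the shift operators of Berest and Chalykh \cite[\S5]{BeCh}. The lattice of integer-valued parameters has a basis with the following property. For each basis vector $b$ and each $c$, there is a nonzero $\Theta\in D(\hreg)^W$ with
$$L_f(c+b)\Theta=\Theta L_f(c)\quad\text{for all }f.$$
Take the coordinates of $c$ to be algebraically independent. The equations are linear in $\Theta$, so we may choose $\Theta$ polynomial in $c$ with coefficients in a number field. For $p\gg0$ its reduction is nonzero. Now $L_f(c+b)^p\Theta=\Theta L_f(c)^p$, and both $p$-th powers are central in a domain. Hence $L_f(c+b)^p=L_f(c)^p$ as polynomials in $c$. If $\bar c$ has values in $\F_p$, we conclude that
$$L_f(\bar c)^p=L_f(0)^p=f(\partial)^p.$$

Thus $A=B_{\bar c}$ contains the central subalgebra $P=\kk[x^p]^W\otimes\kk[\partial^p]^W$. By PBW, $A$ is a finite $P$-module. Since $\Gr A$ is a normal domain, $A$ is a maximal order \cite[5.1.6]{MR}. So $Z(A)$ is the integral closure of $P$ in the center of the division ring of fractions of $A$. That center is $F^W$, and the integral closure of $P$ in it is $O^W$.
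\end{proof}

From now on we identify $Z=Z(A)$ with $O^W$, and we put $K=F^W$. We need two more properties of $A$.

First, $A=\bigcap_\p A_\p$, where $\p$ runs over the height one primes of $Z$. This holds because $A$ is a maximal order.

Second, each $A_\p$ is Azumaya of degree $q$. Indeed, $A$ is Azumaya away from the zeros of $\delta(x^p)$. Exchanging $\h$ and $\h^*$, it is also Azumaya away from the zeros of the corresponding invariant in $\partial^p$. The common zeros have codimension two.

We will also use the following fact.

\begin{lemma}\label{cover}
Let $W'\subset W$ be a subgroup. Then $F/F^{W'}$ is unramified at the height one primes of $O^{W'}$. Every Galois extension of $F^{W'}$ of degree prime to $p$ with the same property embeds in $F$ over $F^{W'}$.
\end{lemma}
\begin{proof}
A nontrivial element of $W$ has fixed space of codimension at least two in $V$. This gives the first claim. For the second, normalize $V_\kk$ in the compositum with $F$. The result is a Galois covering of degree prime to $p$ which is \'etale in codimension one. It is \'etale by purity, and so it is trivial.
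\end{proof}

Now let $B_c$ be simple, and let $B_c=R^\Gamma$ with $R$ a domain and $\Gamma$ acting faithfully. By \cite[Lemma 4]{T1}, which is a consequence of the results in \cite{M}, the extension $R/B_c$ is Galois. That is, $R$ is a finitely generated projective $B_c$-module on each side, and there are elements $a_i,b_i\in R$ with
\begin{equation}\label{galois}
\sum_i a_i\gamma(b_i)=\delta_{\gamma,1},\qquad\gamma\in\Gamma.
\end{equation}
As a left module, $R$ is the image of an idempotent matrix over $B_c$. The action of $\Gamma$ and right multiplication by finitely many generators are given by finitely many further matrices. So, over a large enough $S$, there is a $\Gamma$-stable model which is Galois over the $S$-form of $B_c$. We may assume that $S$ is smooth over $\Z$, and that it contains $(2|\Gamma||W|)^{-1}$ and all roots of unity of order dividing $|\Gamma||W|$.

Assume that $R$ has integral reductions. There are homomorphisms $S\to\F_p$ for infinitely many $p$ \cite[Theorem 1.1]{VWW}. Fix one with $p$ large. Then $p\equiv1\pmod{|\Gamma|}$, Theorem \ref{center} applies, and $R_\kk$ is a Noetherian domain which is $\Gamma$-Galois over $A=B_{\bar c}$.

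Let $E$ be the division ring of fractions of $R_\kk$. The subspace $KR_\kk\subset E$ is finite dimensional over $K$ on the left. Right multiplication by a nonzero element of $R_\kk$ is injective on it, hence bijective. So $E=KR_\kk$, and $D=E^\Gamma$ is the division ring of fractions of $A$. Being finite dimensional over a subfield, $E$ is finite dimensional over its center.

Let $N\subset\Gamma$ be the subgroup acting trivially on $Z(E)$. If $\Gamma$ is abelian, we may take $N=\Gamma$ instead. Put
$$Q=\Gamma/N,\quad A'=R_\kk^N,\quad D'=E^N,\quad Z'=Z(A'),\quad K'=Z(D').$$

\begin{lemma}\label{outer}
The group $N$ is abelian. There are a normal subgroup $W'\subset W$ and compatible isomorphisms $Q\cong W/W'$ and $Z'\cong O^{W'}$. The algebra $A'$ is Azumaya of degree $q$ at every height one prime of $Z'$.
\end{lemma}
\begin{proof}
Suppose that $N$ acts trivially on $Z(E)$. By the Skolem--Noether theorem, $N=\tilde N/Z(E)^*$ for a subgroup $\tilde N\subset E^*$. By Schur's theorem, $[\tilde N,\tilde N]$ is finite. An element of finite order in the division ring $E$ is algebraic over $\kk$, so it lies in $\kk$. Hence $N$ is abelian. Moreover $Z(E)\subset K'$, so $Q$ acts faithfully on $K'$. These two conclusions are trivial if $\Gamma$ is abelian and $N=\Gamma$.

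By Galois descent, $K'^Q=K$ and $D'=D\otimes_KK'$. So the centralizer of $A$ in $A'$ is $A'\cap K'=Z'$. Let $\p$ be a height one prime of $Z$. Since $A_\p$ is Azumaya, $A'_\p=A_\p\otimes_{Z_\p}Z'_\p$. The extension $A'/A$ is $Q$-Galois, so the map $A'\otimes_AA'\to\prod_QA'$ is bijective. Therefore $Z'_\p\otimes_{Z_\p}Z'_\p\to\prod_QZ'_\p$ is bijective, and $Z'_\p$ is \'etale over $Z_\p$.

Since $A'$ is projective over $A$, we have $A'=\bigcap_\p A'_\p$. Hence $Z'=\bigcap_\p Z'_\p$ is the integral closure of $Z$ in $K'$. Lemma \ref{cover} embeds $K'$ in $F$ over $K$, and the assertions follow.
\end{proof}

Put $G=\mathrm{Hom}(N,\kk^*)$. Decomposing under $N$ gives gradings $R_\kk=\bigoplus_{g\in G}R_g$ and $E=\bigoplus_{g\in G}E_g$. By \eqref{galois} we have $R_gR_{g^{-1}}=A'$. So each $R_g$ is an invertible $A'$-bimodule, and each $E_g$ is one-dimensional over $D'$.

Let $\mathcal U$ be the group of nonzero homogeneous elements of $E$. Conjugation by a nonzero element of $E_g$ induces an automorphism $\sigma_g$ of $K'$, which depends only on $g$. It preserves $Z'$, because $\sigma_g(z)A'=R_gzR_{g^{-1}}\subset A'$ for $z\in Z'$. For $d\in D'$, let $\nu(d)=\Nrd(d)^q$ be the determinant of right multiplication by $d$ on the $K'$-space $D'$.

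\begin{lemma}\label{divisor}
There is a $\Gamma$-equivariant map $\dv$ from $\mathcal U$ to the group of Weil divisors on $\spec Z'$ such that
$$\dv(tt')=\dv(t)+\sigma_g\dv(t')\quad\text{for }t\in E_g,$$
and such that $\dv(d)$ is the divisor of $\nu(d)$ for $d\in D'^*$.
\end{lemma}
\begin{proof}
For $0\neq r\in R_g$, the left $Z'$-module $R_g/A'r$ is finitely generated and torsion. Let $\dv(r)$ be the divisor given by its lengths at the height one primes. This is $\Gamma$-equivariant, and for $r\in A'$ it is the divisor of $\nu(r)$.

For $0\neq r'\in R_{g'}$, consider the chain $A'rr'\subset R_gr'\subset R_{gg'}$. Its quotients are $R_g/A'r$ and $R_g\otimes_{A'}(R_{g'}/A'r')$. At a height one prime, $A'$ is an Azumaya algebra over a discrete valuation ring, so $R_g$ becomes a free right module of rank one there. Hence tensoring with $R_g$ only transports lengths by $\sigma_g$. This proves the formula for $\dv(rr')$.

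Finally, every element of $\mathcal U$ has the form $z^{-1}r$ with $z\in Z'$. Put $\dv(z^{-1}r)=\dv(r)-\dv(z)$. The formula just proved shows that this is well defined and has the required properties.
\end{proof}

We now construct the group $\tilde T$, at first with $\kk^*$ in place of $\C^*$. By Lemma \ref{cover}, each $\sigma_g$ extends to an automorphism $h$ of $F$. Such an $h$ preserves $O$, the integral closure of $Z'$. It normalizes $W'$, and it is unique up to $W'$. Let $T$ be the group of pairs $(h,g)$ with $h|_{K'}=\sigma_g$. It is an extension of $G$ by $W'$.

Consider the triples $(h,t,f)$ with the following properties: $t\in E_g\setminus0$, $(h,g)\in T$, $f\in F^*$, and the divisor of $f$ on $V_\kk$ is the pullback of $\dv(t)$. By Lemma \ref{divisor} they form a group under
$$(h,t,f)(h',t',f')=(hh',\,tt',\,f\,h(f')).$$
The triples $(1,d,\nu(d))$ with $d\in D'^*$ form a normal subgroup. Let $\tilde T$ be the quotient. The ring $O$ is factorial and its units are the constants. So $f$ exists for every $(h,t)$, and it is unique up to a constant. Thus $\tilde T$ is a central extension of $T$ by $\kk^*=\{(1,1,\lambda)\}$.

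Embed $W'$ in $\tilde T$ by $w\mapsto(w,1,1)$. The two components of $(w,\gamma)\in\Pi$ agree on $K'$, so $\Pi$ acts on $\tilde T$ by
$$(w,\gamma)\cdot(h,t,f)=(whw^{-1},\gamma(t),w(f)).$$
Condition (a) is immediate. An element $u\in N$ multiplies $t\in E_g$ by $g(u)$. In $\tilde T$ this amounts to multiplying $f$ by $\nu(g(u))^{-1}=g(u)^{-q^2}=g(u)^{-1}$. So (b) holds as well. The next lemma gives (c), after passing to dual representations.

\begin{lemma}\label{index}
Let $U$ be a finite dimensional representation of $\tilde T$ over $\kk$ in which each $\lambda\in\kk^*$ acts by $\lambda^{-1}$. Then $|G|$ divides $\dim U$.
\end{lemma}
\begin{proof}
Let a triple $x=(h,t,f)$ act on $F\otimes_\kk U$ by
$$\varphi\otimes v\mapsto f\,h(\varphi)\otimes xv.$$
This is a group action, and it depends only on $(h,t)$. In the group of pairs $(h,t)$, the subgroup $W'$ is normal with quotient $\mathcal U$. So $\mathcal U$ acts semilinearly on $M=(F\otimes U)^{W'}$, and $d\in D'^*$ acts by the scalar $\nu(d)$. By Galois descent, $\dim_{K'}M=\dim U$.

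Choose nonzero elements $t_g\in E_g$, and put $a(g,g')=t_gt_{g'}t_{gg'}^{-1}\in D'^*$. The operators $\theta_g$ by which the $t_g$ act on $M$ satisfy
$$\theta_g\theta_{g'}=\nu(a(g,g'))\,\theta_{gg'}.$$

The field $K_0=K'^G$ is central in $E$. The degree of $D'$ is a power of $p$, and the Brauer group of a perfect field of characteristic $p$ has no $p$-torsion. So there is a finite purely inseparable extension $K_1/K_0$ such that the field $L=K'\otimes_{K_0}K_1$ splits $D'$. Identify $D'\otimes_{K_0}K_1$ with $M_q(L)$.

By Skolem--Noether, $t_g=u_gs_g$ in $E\otimes_{K_0}K_1$, where $u_g\in GL_q(L)$ and $s_g$ commutes with the matrix units. Then $b(g,g')=s_gs_{g'}s_{gg'}^{-1}$ lies in $L^*$, and
$$E\otimes_{K_0}K_1=M_q(\mathcal X),\qquad \mathcal X=\bigoplus_{g\in G}Ls_g.$$
Apply $\det^q$ to the identity
$$a(g,g')=u_g\,\sigma_g(u_{g'})\,b(g,g')\,u_{gg'}^{-1}.$$
We find that $\nu(a)$ and $b^{q^2}$ have the same class in $H^2(G,L^*)$. This group is killed by $|G|$, and $q\equiv1\pmod{|G|}$. So $\nu(a)$ is cohomologous to $b$.

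After rescaling the $\theta_g$, the space $M\otimes_{K'}L$ therefore becomes an $\mathcal X$-module. Its $q$-fold direct sum is an $E$-module of dimension $q\,[L:K']\dim U$ over $K'$. Since $E$ is a division ring, this number is divisible by $\dim_{K'}E=|G|q^2$. Both $q$ and $[L:K']$ are powers of $p$, and $p\nmid|G|$. Hence $|G|$ divides $\dim U$.
\end{proof}

\begin{lemma}\label{symplectic}
The action of $T$ on $O$ preserves the standard Poisson bracket.
\end{lemma}
\begin{proof}
Lift $S\to\kk$ to the Witt vectors of length two. This lifts $R_\kk$ together with its grading. We obtain a Poisson bracket on $Z'$, given by $\{z,z'\}=[\tilde z,\tilde z']/p$, where tildes denote lifts. On $Z$ it can be computed inside $D(\hreg)$, where it is the standard bracket up to sign \cite{BK}. A Poisson bracket extends uniquely to a separable field extension. So it suffices to show that $\sigma=\sigma_g$ preserves the bracket on $Z'$.

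For $z\in Z'$, consider the operator
$$\lambda_z(r)=\widetilde{\sigma z}\,r-r\tilde z$$
on the lift of $R_g$. It vanishes modulo $p$. Hence $\lambda_z\lambda_{z'}=0$ for all $z,z'$, and
$$0=[\lambda_z,\lambda_{z'}](r)=[\widetilde{\sigma z},\widetilde{\sigma z'}]\,r-r\,[\tilde z,\tilde z'].$$
Dividing by $p$ gives $\{\sigma z,\sigma z'\}\,r=r\,\{z,z'\}=\sigma(\{z,z'\})\,r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Identify $\kk^*$ with the group of complex roots of unity of order prime to $p$, compatibly with $S\to\kk$ on the roots of unity of order dividing $|\Gamma||W|$. Push $\tilde T$ out along $\kk^*\subset\C^*$. Conditions (a) and (b) are unaffected.

Before the pushout, $\tilde T$ is generated by $\kk^*$ and a finite subgroup of order prime to $p$. Representations of such a finite group over $\kk$ and over $\C$ correspond under Brauer lifting, with the same dimensions and central characters. So Lemma \ref{index} gives (c), and we have a twisting datum. For abelian $\Gamma$ we were free to take $N=\Gamma$.

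Now let $W$ be irreducible. Suppose first that $W'=1$. The relevant irreducible representations of $\tilde T$ have dimensions whose squares add up to $|T|=|N|$. So (c) forces $N=1$, and the datum is linear.

Suppose that $W'\neq1$. Then $\h^{W'}=0$, so the origin is the only $W'$-fixed point of $V_\kk$. Since $T$ normalizes $W'$, it fixes the origin. The action of $\Pi$ on $T$ factors through $W$, and $T\rtimes W$ acts on $V_\kk$ fixing the origin. By Lemma \ref{symplectic}, its tangent representation there is symplectic. It restricts to the given representation of $W$, and the two copies of $W'$ act in the same way.

The order of $T\rtimes W$ is prime to the odd prime $p$, so this representation lifts to a complex symplectic representation. The restriction of the lift to $W$ is isomorphic to $V$. Isomorphic symplectic representations of a finite group are conjugate in the symplectic group, so we may identify it with $V$. The restriction to $T$ is then the required $\rho$.

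(2) Let $\tilde T$ act on the Weyl algebra $D(\h)$ through $\rho$. Let $\Lambda$ be the quotient of $D(\h)\rtimes\tilde T$ in which $\C^*\subset\tilde T$ is identified with the scalars. It is free of rank $|T|$ over $D(\h)$. Let $e'\in\Lambda$ be the averaging idempotent of $W'$, and put
$$R=e'\Lambda e'.$$

The group $\Pi$ acts on $D(\h)$ through $W$ and on $\tilde T$ as given. By the equivariance of $\rho$, it acts on $\Lambda$. By (a) it fixes $e'$, and its subgroup $W'$ acts trivially on $R$. So $\Gamma=\Pi/W'$ acts on $R$. By (b), the $N$-eigenspaces of $\Lambda$ are the components of its grading by $T/W'$. Hence
$$R^N=e'(D(\h)\rtimes W')e'=D(\h)^{W'},\qquad R^\Gamma=D(\h)^W.$$
For $x\in\tilde T$, the element $xe'x^{-1}$ is the idempotent of a linear character of $W'$. Every such character appears in $\C[\h]$, so every graded component of $R$ is nonzero. Thus $N$ acts faithfully on $R$. Since $\Gamma/N$ acts faithfully on $R^N$, the action of $\Gamma$ is faithful.

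It remains to show that $R$ is a domain. Let $M$ be a finitely generated $\Lambda$-module, with a $\tilde T$-stable good filtration for the Bernstein filtration of $D(\h)$. Then $\Gr M$ has a finite equivariant free resolution, with terms $\C[V]\otimes U_i$ where the $U_i$ are as in (c). So
$$\operatorname{rank}_{D(\h)}M=\operatorname{rank}_{\C[V]}\Gr M=\sum_i(-1)^i\dim U_i$$
is divisible by $|N|$.

The module $\Lambda e'$ is torsion free over $D(\h)$, of rank $|T|/|W'|=|N|$. Hence each of its nonzero submodules has rank $|N|$, and each nonzero endomorphism is injective. So $R=\mathrm{End}_\Lambda(\Lambda e')^{op}$ is a domain. The same argument applies to the obvious model in every large characteristic. Thus $R$ has integral reductions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Take a twisting datum. Consider the linear characters of $\C^*\times W'\subset\tilde T$ that are the identity on $\C^*$. They are indexed by $\widehat{W'}$, and conjugation gives an affine action of $T/W'\cong\widehat N$ on them.

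Suppose that this action is not free. Then an element of some prime order $\ell$ fixes one of these characters. The character extends to the corresponding subgroup of $\tilde T$, which has index $|N|/\ell$. The induced representation has dimension $|N|/\ell$, contradicting (c).

So the action is free, and $|N|$ divides $|\widehat{W'}|$. Hence $|\Gamma|=|N|\,|W/W'|$ divides $|W|$.

If $\Gamma$ occurs, so does each quotient $\Gamma/\Gamma'$. Indeed, $R^{\Gamma'}$ is a subring and a direct summand of $R$, so it has integral reductions. Apply the above to $\Gamma^{ab}$, with $N=\Gamma^{ab}$ and $W'=W$. We find that $|\Gamma^{ab}|$ divides $|W^{ab}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Every quotient $W/W'$ occurs for $B_0$, with $R=D(\h)^{W'}$.

(1) By Theorem \ref{order}, $|\Gamma^{ab}|\leq2$ and $|N|$ divides $|W'^{ab}|$. If $N=1$, there is nothing to prove. If $W'=S_n$, then $|\Gamma|\leq2$. If $W'=A_n$ and $N\neq1$, then $n\in\{3,4\}$ and $|\Gamma|=6$, so $\Gamma=S_3$.

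The remaining case is $n=4$ with $W'$ the Klein group and $N\neq1$. Here $\Gamma/N=S_3$ and $|N|$ divides $4$. Suppose that a Sylow $3$-subgroup centralizes $N$. Then it is normal, and the quotient by it is a $2$-group of order at least $4$. This contradicts $|\Gamma^{ab}|\leq2$. So $N$ is a Klein group on which $S_3$ acts faithfully. The normalizer of a Sylow $3$-subgroup is then a complement to $N$, and $\Gamma=S_4$.

(2) By Theorem \ref{order}, $|\Gamma|$ divides $12$ and $|\Gamma^{ab}|$ divides $4$. The groups with these properties are exactly those listed. Since $\Z/4$ is a quotient of the dicyclic group, it suffices to realize the latter.

Let $R$ be generated by two Weyl pairs $(x_1,\partial_1)$ and $(x_2,\partial_2)$, where generators with different indices anticommute. It is an iterated Ore extension over any field, so it has integral reductions. Let $\zeta$ be a primitive sixth root of unity. The substitutions
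$$\gamma:(x_1,x_2)\mapsto(x_2,-x_1),\qquad\eta:(x_1,x_2)\mapsto(\zeta x_1,\zeta^{-1}x_2)$$
extend, contragrediently on the $\partial_j$, to automorphisms of $R$. They generate a dicyclic group $\Gamma$ of order $12$.

Let $\tau_1,\tau_2\in M_2(\C)$ be anticommuting involutions. Embed $R$ in $D(\C^2)\otimes M_2(\C)$ by $x_j\mapsto x_j\otimes\tau_j$ and $\partial_j\mapsto\partial_j\otimes\tau_j$. The even part $R^{\gamma^2}$ lies in $D(\C^2)\otimes\C[\tau_1\tau_2]$. The specialization $\tau_1\tau_2\mapsto\sqrt{-1}$ identifies it with the even part of $D(\C^2)$.

The automorphism $\gamma$ is induced by the transposition of the two variables, together with $(\tau_1,\tau_2)\mapsto(\tau_2,-\tau_1)$. The latter fixes $\tau_1\tau_2$. So on the even part of $D(\C^2)$, $\gamma$ acts as the transposition and $\eta$ acts as $\mathrm{diag}(\zeta,\zeta^{-1})$. These two matrices generate the Weyl group $W$ of type $G_2$, which contains $-1$. Therefore $R^\Gamma=D(\C^2)^W$.

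(3) Put $m=\ell^{r-1}$. If $\Z/\ell^r$ occurs, take a datum with $N=\Gamma$. By Theorem \ref{order}, there is an affine transformation of $\F_\ell^n$ of order $\ell^r$. It is a unipotent matrix $g$ of size $n+1$ with $(g-1)^m\neq0$. Hence $n\geq m$.

Conversely, let $n\geq m$. Let $\chi_1,\dots,\chi_n$ be the diagonal characters of $W$, and let $s$ permute the first $m$ coordinates cyclically. Define an automorphism $g$ of $\C^*\times W$ by
$$g(\lambda,w)=(\lambda\chi_1(w),\,sws^{-1}).$$
Then $g^m(\lambda,w)=(\lambda\,(\chi_1\cdots\chi_m)(w),\,w)$, so $g$ has order $\ell^r$. Put
$$\tilde T=(\C^*\times W)\rtimes\langle g\rangle,\qquad W'=W,\qquad N=\Gamma=\widehat{\langle g\rangle}.$$
Let $W$ act on $\tilde T$ by conjugation, and let $N$ act as in (b). The element $g^m$ translates $\widehat W$ by a nontrivial character. So $\langle g\rangle$ acts freely on $\widehat W$, which gives (c). Setting $\rho(g)=s$ makes the datum linear, and Theorem \ref{main}(2) applies.
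\end{proof}

\begin{remark}\label{false}
Let $W$ be of type $G_2$. By Theorem \ref{center} and Lemma \ref{cover}, the group $\Z/4$ is not a quotient of the fundamental group of the smooth locus of $\spec Z(B_{\bar 0})$. So Theorem \ref{examples}(2) contradicts \cite[Theorem 1.1]{T2}. The error lies in the proof of \cite[Proposition 1]{T1}, where the center of $R^\Gamma$ is taken to commute with $R$. In the example above, $(x_1x_2)^p$ is central in $R_\kk^\Gamma$ but anticommutes with $x_1$.

Theorem 1 of \cite{T1} also fails as stated. Let $R$ be generated by units $x_1,x_2$ with $x_1x_2=-x_2x_1$ and by commuting elements $h_1,h_2$ with $[h_i,x_j]=\delta_{ij}x_j$. It is a domain, and its fixed ring under $x_2\mapsto-x_2$ is $D((\C^*)^2)$. But $R$ has noncommuting units, so it is not the ring of differential operators on a smooth affine variety.
\end{remark}

\begin{remark}\label{open}
Two questions are not settled here. The first is whether every domain $R$ with $R^\Gamma=B_c$ simple has integral reductions. The argument for this in \cite{T2} relies on \cite[Theorem 1]{T1}, so by Remark \ref{false} it cannot be used. In particular, for the higher Weyl algebras we rule out nontrivial fixed ring presentations only among domains with integral reductions. The second question is which of the groups allowed by Theorem \ref{main} occur for a prescribed parameter $c\neq0$.
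\end{remark}

\end{document}
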